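\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{note}{Remark}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The Storage-Download Tradeoff of Private Information Retrieval from Colluding Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the tradeoff between storage and download in single-round private information retrieval (PIR) from $N$ servers, any $T\geq 2$ of which may collude, is determined in the limit of a large number of files. No structure is imposed on the scheme. Files may be encoded jointly, storage and answers may be non-linear, and a vanishing probability of error is allowed.

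Let $\alpha$ be the fraction of the library stored per server, let $\beta$ be the download per server in units of one file, and set $n=N-T+1$. The pair $(\alpha,\beta)$ is shown to be achievable if and only if $k(k+1)\alpha+(n-k)(n-k-1)\beta\geq n$ for all integers $0\leq k\leq n-1$. Thus, at every storage size, it is optimal to share space between two Reed-Solomon-based schemes. The same answer holds, with a smaller $n$, when the storage is secure and some servers do not respond. The hypothesis $T\geq2$ cannot be dropped.

The proof of the outer bound resembles an approach developed for exact-repair regenerating codes, in which a code is split into layers by intersecting the space of each node with the span of other nodes. Non-linear schemes have no such intersections. We construct a substitute for them from repeated retrievals of the same file.
\end{abstract}

\section{Introduction}\label{sec:intro}

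\subsection{Private Information Retrieval from Coded Storage}

In private information retrieval~\cite{CGKS}, a user downloads one of $M$ files from $N$ servers while hiding which file it is. The files $W_1,\ldots,W_M$ are independent and uniformly distributed over a finite set of arbitrary size. We measure information in units of one file, so that $H(W_m)=1$. We write $[N]=\{1,\ldots,N\}$, and a set used as a subscript denotes the corresponding tuple.

Server $i$ stores $S_i$. The $S_i$ are arbitrary finite random variables jointly distributed with the files, so the encoder may be randomized. To retrieve $W_\theta$, the user draws a finite-valued query $Q^\theta=(Q^\theta_1,\ldots,Q^\theta_N)$ independently of the files and the storage. Server $i$ returns an answer $A^\theta_i$, which is a fixed function of $(Q_i^\theta,S_i)$. A scheme with parameters $(N,T,X,E)$ and error $\epsilon$ meets three requirements.
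\begin{enumerate}
\item \emph{Privacy.} For every set $\cP$ of $T$ servers, the distribution of $Q^\theta_\cP$ is the same for all $\theta$.
\item \emph{Security.} For every set $\cP$ of $X$ servers, $I(W_{[M]};S_\cP)=0$.
\item \emph{Decoding.} For every $\theta$ and every set $\cP$ of $N-E$ servers, $H(W_\theta\mid A^\theta_\cP,Q^\theta)\leq\epsilon$.
\end{enumerate}
The basic colluding model is the case $X=E=0$. Throughout the paper, we set
\begin{equation}\label{eq:n}
n \;=\; N-T-X-E+1
\end{equation}
and assume that $n\geq2$.

\subsection{The Storage-Download Tradeoff}

The storage cost and the download cost of a scheme are
\[
\alpha=\frac{1}{NM}\sum_{i=1}^N H(S_i),\qquad
\beta=\frac1N\sum_{i=1}^N H(A_i^\theta\mid Q_i^\theta).
\]
By privacy, $\beta$ does not depend on $\theta$. These entropies are lower bounds on the actual storage and the expected download, and the schemes in Sec.~\ref{sec:ach} attain the stated costs in actual symbols.

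\begin{defn}
A pair $(\alpha_0,\beta_0)$ of real numbers is \emph{achievable} if there is a sequence of schemes with $M\to\infty$, $\epsilon\to0$, $\limsup\alpha\leq\alpha_0$ and $\limsup\beta\leq\beta_0$.
\end{defn}

The star-product scheme of Freij-Hollanti et al.~\cite{FGHK}, and its extension to secure storage by Jia and Jafar~\cite{JJ}, achieve the points
\begin{equation}\label{eq:corners}
(\alpha,\beta)=\left(\frac1k,\ \frac{1}{n-k}\right),\qquad 1\leq k\leq n-1.
\end{equation}
We will call these the \emph{MDS points}, as each file is stored using a maximum-distance-separable (MDS) code. Splitting every file between two schemes, which is known as space-sharing, achieves the polygon through these points. The question addressed here is whether any other way of storing the files does better.

\subsection{Results}

Earlier work on this question falls into two groups. The first fixes the storage to be replicated or MDS-coded and asks for the least download~\cite{SJcoll,BU,FGHK,SJconj,JSJ,HFLH,SunZhang}. The second treats storage as a cost, for servers that do not collude~\cite{CHY,AKT,Tian,GZT,TSC,SunTian}. For $T\geq2$, we know of no earlier converse that gives the optimal download at an intermediate storage size when the storage code is unrestricted. Our main result gives it at every storage size.

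\begin{thm}\label{thm:main}
Let $T\geq2$, and let $n$ be as in \eqref{eq:n}. The pair $(\alpha,\beta)$ is achievable if and only if
\begin{equation}\label{eq:main}
k(k+1)\,\alpha+(n-k)(n-k-1)\,\beta\;\geq\;n,\qquad 0\leq k\leq n-1.
\end{equation}
Equivalently, no pair with $\alpha<\frac1{n-1}$ is achievable, and otherwise the least download is
\[
\beta^*(\alpha)=
\begin{cases}
\dfrac{n-k(k+1)\alpha}{(n-k)(n-k-1)}, & \dfrac1{k+1}\leq\alpha\leq\dfrac1k,\quad 1\leq k\leq n-2,\\[3mm]
\dfrac1{n-1}, & \alpha\geq1.
\end{cases}
\]
\end{thm}

For example, when $(N,T,X,E)=(4,2,0,0)$ and $\alpha=\frac23$, the least download is $\beta=\frac56$. The bound inherited from replicated storage~\cite{SJcoll} gives only $\beta\geq\frac12$.

At the MDS points, the theorem yields the converse conjectured for MDS-coded storage in~\cite{FGHK,JJ}. Its main content, however, lies between those points. A bound at the corners of a convex region says little about the edges, and the edges depend on collusion in an essential way. For $T=1$, points below the polygon are achievable (see Sec.~\ref{sec:sharp}). The theorem says that all such gains disappear once two servers may collude.

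We make no claim about a fixed number of files, about $T=1$, or about schemes with several rounds of interaction.

\subsection{Our Approach}\label{sec:approach}

Our argument has parallels with two ideas from the work of Sasidharan et al.~\cite{SPKVSK} on exact-repair regenerating codes, the second of which first appeared in~\cite{PK}. The first idea is to arrange repair data in a matrix and to estimate the information in a chosen region of the matrix in two ways. The second is to intersect the space attached to each node of a linear code with the span of other nodes. The dimensions of these intersections lead to a family of linear inequalities, each of which is tight at two consecutive layered codes. The family \eqref{eq:main} is of the same kind, which suggests considering intersections here too.

By analogy with the repair matrix, we present the argument using a \emph{retrieval matrix}, whose rows are servers and whose columns are independent retrievals. The regions we study are called \emph{combs}. A comb is attached to a set $\cK$ of servers, and its shape ensures that it says nothing about the requested index once all but one of the servers in $\cK$ are known. In a linear scheme, whatever a comb reveals about the desired file therefore lies in the intersection of the spans of these all-but-one subsets. This gives an upper bound on its information in terms of storage. The decoding requirement gives a lower bound in terms of download.

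The difficulty is to carry out the first step for non-linear, jointly encoded storage. Already for $|\cK|=2$, the direct translation of the intersection argument is an instance of the Ingleton inequality, which is false for general random variables. We get around this by retrieving each file many times and then resampling one retrieval given the others. The resampled variable keeps the information about the file, while its interference is replaced by independent noise. These variables can be added up over the whole library.

Several standard tools are used along the way. The resampling is the copy construction of Zhang and Yeung~\cite{ZY}, and Lem.~\ref{lem:copy} is a variant of an inequality of Makarychev et al.~\cite{MMRV}. Conditioning on many samples to make later samples nearly independent is familiar from correlation rounding~\cite{RT}. Conditioning on some servers so that only $T$ answers remain is common in PIR converses~\cite{SJconj,WS}.

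\subsection{Organization of the Paper}

Sec.~\ref{sec:known} reviews known bounds. Sec.~\ref{sec:matrix} introduces the retrieval matrix and combs. Sec.~\ref{sec:42} illustrates the intersection argument for linear schemes with $(N=4,T=2)$. The two estimates for a comb are derived in Sections~\ref{sec:upper} and~\ref{sec:lower}, and are combined in Sec.~\ref{sec:general} to prove the outer bound. Achievability is discussed in Sec.~\ref{sec:ach}.

\section{Discussion Of Known Bounds}\label{sec:known}

\subsection{Review of the Bounds for a Fixed Storage Code}

Sun and Jafar~\cite{SJcoll} determined the capacity for replicated storage with colluding servers, and Jia, Sun and Jafar~\cite{JSJ} found the asymptotic capacity for secure storage with no size constraint. These results correspond to the inequality $k=0$ in \eqref{eq:main}. Banawan and Ulukus~\cite{BU} determined the capacity for MDS-coded storage when $T=1$.

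For MDS-coded storage with collusion, a capacity formula was conjectured in~\cite{FGHK}. It fails for two files~\cite{SJconj}, but its limit as $M\to\infty$ has been expected to hold~\cite{JJ}. Holzbaur et al.~\cite{HFLH} proved the formula for linear schemes of full support-rank, and proved the limiting value for strongly linear schemes. Sun and Zhang~\cite{SunZhang} recently treated linear schemes of full support-rank with unresponsive and Byzantine servers. These converses assume that the storage is an MDS code, so they do not compare it with other codes and do not apply between the MDS points.

\subsection{Review of the Bounds with Storage as a Cost}

The following results concern $T=1$. Chan, Ho and Yamamoto~\cite{CHY} derived a tradeoff within a class of linear schemes. Attia, Kumar and Tandon~\cite{AKT} solved the case of uncoded storage. Without structural assumptions, Tian~\cite{Tian} studied the two extreme points, and Guo, Zhou and Tian~\cite{GZT} obtained a regime-wise approximation within a factor of two, together with linear-programming bounds.

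Structural assumptions are not harmless. For small numbers of files, joint encoding can beat separate MDS encoding~\cite{SunTian,XSLF}, and non-linear schemes can beat linear ones~\cite{TSC}. Thm.~\ref{thm:main} shows that for $T\geq2$, neither advantage survives as $M\to\infty$.

\section{The Retrieval Matrix}\label{sec:matrix}

\subsection{A Reduction}\label{sec:reduction}

Fix the index $k$ of the inequality to be proved, and give server $i$ the weight
\[
k(k+1)\,H(S_i)/M+(n-k)(n-k-1)\,H(A_i^\theta\mid Q_i^\theta).
\]
The left side of \eqref{eq:main} is the average weight. Remove the $X+E$ heaviest servers, which does not increase this average. Ignore $E$ of them, and give the user the contents $S_0$ of the other $X$. The user can compute the answers of these $X$ servers from $S_0$ and the query. By security, $S_0$ is independent of the files. The costs of the remaining servers stay bounded along a sequence of schemes with bounded costs.

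It therefore suffices to prove \eqref{eq:main} in the following setting, which is assumed until the end of Sec.~\ref{sec:general}. There are
\[
N=n+T-1
\]
servers, the queries are $T$-private, and
\begin{equation}\label{eq:reduced}
H(W_{[M]}\mid S_0)=M,\qquad H(W_\theta\mid A^\theta_{[N]},Q^\theta,S_0)\leq\epsilon .
\end{equation}
We write $\Omega=(W_{[M]},S_0,S_{[N]})$ for all the data in the system, and $D=N\beta$ for the total download.

\subsection{The Retrieval Matrix and the Constraints Imposed By Privacy}

Run the scheme many times on the same $\Omega$, with an independent query each time. The \emph{retrieval matrix} has one row for each server and one column for each run, and its entries are the answers. A \emph{column for $\theta$} is a run whose query is drawn from the distribution of $Q^\theta$. A \emph{region} is a finite set of entries.

\emph{From now on, every entropy and mutual information is conditioned on $S_0$ and on the queries of all columns in use. This conditioning is not displayed.} For each value of the queries, every entry is a function of $\Omega$. A column has entropy at most $D$. Columns for the same file have independent, identically distributed queries, so permuting them changes no information quantity. We refer to this property as \emph{symmetry}.

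\begin{lem}\label{lem:privacy}
Let $\cP\subseteq[N]$, and consider a region in which every column has at most $T$ entries outside the rows $\cP$. The entropy of the region given $S_\cP$ does not depend on which files its columns request.
\end{lem}

\begin{proof}
Fix the queries. The entries in the rows $\cP$ are functions of $S_\cP$ and may be deleted. The conditional entropy is then determined by the queries of the remaining entries. These are independent across columns, and in each column they belong to at most $T$ servers. By privacy, their joint distribution does not depend on the requested files.
\end{proof}

\subsection{Comb Configurations in the Retrieval Matrix}

Let $0\leq t\leq n-1$. Partition the servers into sets $\cK,\cL,\cJ$ with
\begin{equation}\label{eq:partition}
|\cK|=t+1,\qquad|\cL|=T-2,\qquad|\cJ|=n-t,
\end{equation}
and put $\cI=\cK\cup\cL$. Such a partition exists because $T\geq2$.

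\begin{defn}
A \emph{comb for $\theta$} is a region in $n-t$ columns for $\theta$, indexed by $j\in\cJ$. In column $j$, it consists of the entries in the rows $\cI\cup\{j\}$.
\end{defn}

For $N=5$, $T=2$ and $\cK=\{1,2\}$, a comb consists of the entries marked $\bullet$ in
\[
\begin{bmatrix}
\bullet&\bullet&\bullet\\
\bullet&\bullet&\bullet\\
\bullet&\cdot&\cdot\\
\cdot&\bullet&\cdot\\
\cdot&\cdot&\bullet
\end{bmatrix}.
\]
Fix any $i\in\cK$. The entries of column $j$ that lie outside the rows $\cK\setminus i$ are in the $T$ rows $\cL\cup\{i,j\}$. Hence Lem.~\ref{lem:privacy} applies to any collection of combs with $\cP=\cK\setminus i$.

Different combs always occupy different columns. Let $C_1^\theta,C_2^\theta,\ldots$ be combs for $\theta$. The quantity that we will estimate in two ways is
\begin{equation}\label{eq:g}
g(r)=\frac1M\sum_{\theta=1}^M H(W_\theta\mid C_1^\theta,\ldots,C_r^\theta),
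\end{equation}
the average uncertainty about a file that remains after $r$ combs. It depends on the partition.

\section{An Intersection Argument For Linear Schemes In The Case $(N=4,T=2)$}\label{sec:42}

This section is an illustration, and the general proof does not depend on it. Suppose that each file consists of $L$ field symbols and is encoded separately. Server $i$ holds a subspace $V_i$, of dimension $\alpha L$, of the linear forms on a file. Suppose also that each answer has $\beta L$ symbols, that the decoder is a fixed linear map, and that for each pair of servers there is a valid query to which both return zero.

Let $K_j$ be the space of linear forms on the desired file whose decoding does not use server $j$. Then $\dim K_j\geq(1-\beta)L$. When servers $2$ and $4$ return zero, a form in $K_3$ is computed from server $1$ alone. When servers $1$ and $4$ return zero, it is computed from server $2$ alone. The same reasoning applies to $K_4$, so that
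\[
K_3+K_4\subseteq V_1\cap V_2.
\]
Silencing servers $1$ and $2$ shows that $K_3\cap K_4=0$. Silencing servers $3$ and $4$ shows that $\dim(V_1+V_2)=L$. Comparing dimensions gives $2(1-\beta)\leq2\alpha-1$, which is \eqref{eq:main} for $n=3$ and $k=1$. Here $K_3+K_4$ is the part of the file decoded from a comb with $\cK=\{1,2\}$.

For a larger set $\cK$, write $V_\cK=\sum_{i\in\cK}V_i$. The role of $V_1\cap V_2$ is taken by
\begin{equation}\label{eq:intersection}
\sum_{i\in\cK}\left(V_i\cap V_{\cK\setminus i}\right)=\bigcap_{i\in\cK}V_{\cK\setminus i}.
\end{equation}
Both sides equal the kernel of the surjection $V_\cK\to\bigoplus_{i\in\cK}V_\cK/V_{\cK\setminus i}$. The dimension of this kernel can be written in terms of entropies, and the resulting expression makes sense for every scheme. It is the dual total correlation of Han~\cite{Han}:
\begin{equation}\label{eq:Delta}
\Delta(\cK)=H(S_\cK)-\sum_{i\in\cK}H(S_i\mid S_{\cK\setminus i})
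=\sum_{i\in\cK}H(S_{\cK\setminus i})-t\,H(S_\cK).
\end{equation}

\section{An Upper Bound On The Information In A Comb}\label{sec:upper}

In this section we show that for large $M$, combs reveal at most about $\Delta(\cK)/M$ per file. The partition \eqref{eq:partition} and the integer $r\geq1$ are fixed, and we set $b=rND$.

\begin{thm}\label{thm:upper}
For every integer $h\geq1$,
\[
1-g(r)\;\leq\;\frac{\Delta(\cK)}{M}+\frac{6N(b+1)}{h}+\frac{2(N+1)\,h\,81^h\,b}{M}.
\]
\end{thm}

\subsection{Preliminaries}

The first lemma is the entropic form of the statement that a subspace of every $V_{\cK\setminus i}$ lies in \eqref{eq:intersection}.

\begin{lem}\label{lem:inter}
Let $Z$ be a function of $\Omega$, and let $Y$ be any finite random variable. Put $\kappa_i=I(Y;\Omega\mid Z,S_{\cK\setminus i})$. Then
\[
I(Y;\Omega\mid Z)\;\leq\;\Delta(\cK)+N\,H(Z)+2\sum_{i\in\cK}\kappa_i .
\]
\end{lem}

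\begin{proof}
By the chain rule, both $I(Y;S_i\mid Z,S_{\cK\setminus i})$ and $I(Y;\Omega\mid Z,S_\cK)$ are at most $\kappa_i$. Therefore
\[
H(S_\cK\mid Y,Z)\geq\sum_{i\in\cK}H(S_i\mid S_{\cK\setminus i},Y,Z)
\geq\sum_{i\in\cK}\left[H(S_i\mid S_{\cK\setminus i})-H(Z)-\kappa_i\right].
\]
Substitute this into
\[
I(Y;\Omega\mid Z)=H(S_\cK\mid Z)-H(S_\cK\mid Y,Z)+I(Y;\Omega\mid Z,S_\cK),
\]
and use $H(S_\cK\mid Z)\leq H(S_\cK)$.
\end{proof}

We cannot take $Y$ to be the combs themselves, because their interference makes $\kappa_i$ large. The second lemma provides a replacement.

\begin{lem}\label{lem:copy}
Let $B,G,G',W,Z$ be functions of $\Omega$. Draw $R$ from the conditional distribution of $B$ given $(G,G',W,Z)$, independently of $\Omega$ given these four variables. Then $H(W\mid R,Z)=H(W\mid B,Z)$, and for every function $S$ of $\Omega$,
\begin{equation}\label{eq:copy}
I(R;\Omega\mid Z,S)\leq I(G;G'\mid Z,S)+I(B;G,W\mid G',Z)+I(B;G',W\mid G,Z).
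\end{equation}
\end{lem}

\begin{proof}
The tuples $(R,G,G',W,Z)$ and $(B,G,G',W,Z)$ have the same distribution, which gives the first assertion. For the second,
\begin{align*}
I(R;\Omega\mid Z,S)&=I(R;G\mid Z,S)+I(R;\Omega\mid G,Z,S)\\
&\leq I(G';G\mid Z,S)+I(R;G\mid G',Z,S)+I(R;\Omega\mid G,Z,S)\\
&\leq I(G';G\mid Z,S)+I(R;\Omega\mid G',Z)+I(R;\Omega\mid G,Z).
\end{align*}
The last step uses the fact that $G$ and $S$ are functions of $\Omega$. By the construction of $R$,
\[
I(R;\Omega\mid G',Z)=I(R;G,W\mid G',Z)=I(B;G,W\mid G',Z).
\]
The final term is handled in the same way.
\end{proof}

As always, these lemmas are applied for each value of the queries and of $S_0$, and then averaged.

\subsection{Choice of the Regions}

A \emph{block for $\theta$} is a collection of $r$ combs for $\theta$. It occupies at most $rN$ columns, so its entropy is at most $b$. The next lemma chooses regions that make all three terms on the right of \eqref{eq:copy} small. Privacy controls the first term, and repetition controls the other two.

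\begin{lem}\label{lem:scales}
Let $h\geq1$ be an integer. There is a region $Z$ with $H(Z)\leq2h\,81^h\,b$, and for each $\theta$ there are a block $B_\theta$ for $\theta$ and regions $G_\theta,G'_\theta$, such that
\begin{align}
\sum_{i\in\cK}I(G_\theta;G'_\theta\mid Z,S_{\cK\setminus i})&\leq\frac{Nb}{h},\label{eq:scale1}\\
I(B_\theta;G_\theta,W_\theta\mid G'_\theta,Z)=I(B_\theta;G'_\theta,W_\theta\mid G_\theta,Z)&\leq\frac{b+1}{h}.\label{eq:scale2}
\end{align}
\end{lem}

\begin{proof}
See the Appendix. It is important that a single region $Z$ serves all $M$ files.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Take the regions given by Lem.~\ref{lem:scales}. For each $\theta$, let $R_\theta$ be the variable obtained by applying Lem.~\ref{lem:copy} to $(B_\theta,G_\theta,G'_\theta,W_\theta,Z)$. Draw $R_1,\ldots,R_M$ independently given $\Omega$ and the queries, and put $Y=(R_1,\ldots,R_M)$.

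We first bound $I(Y;\Omega\mid Z)$ from below. By Lem.~\ref{lem:copy},
\[
H(W_\theta\mid R_\theta,Z)=H(W_\theta\mid B_\theta,Z)\leq H(W_\theta\mid B_\theta).
\]
Together with \eqref{eq:reduced} and \eqref{eq:g}, this gives
\begin{equation}\label{eq:Ylower}
I(Y;\Omega\mid Z)\geq H(W_{[M]}\mid Z)-\sum_{\theta}H(W_\theta\mid R_\theta,Z)\geq M-H(Z)-M\,g(r).
\end{equation}

Next, the conditional independence of the $R_\theta$ implies that
\[
\kappa_i=I(Y;\Omega\mid Z,S_{\cK\setminus i})\leq\sum_\theta I(R_\theta;\Omega\mid Z,S_{\cK\setminus i}).
\]
Applying \eqref{eq:copy}, \eqref{eq:scale1} and \eqref{eq:scale2}, we obtain
\[
\sum_{i\in\cK}\kappa_i\leq M\left[\frac{Nb}{h}+\frac{2N(b+1)}{h}\right]\leq\frac{3MN(b+1)}{h}.
\]
By Lem.~\ref{lem:inter},
\begin{equation}\label{eq:Yupper}
I(Y;\Omega\mid Z)\leq\Delta(\cK)+N\,H(Z)+\frac{6MN(b+1)}{h}.
\end{equation}
The theorem follows on comparing \eqref{eq:Ylower} with \eqref{eq:Yupper} and using the bound on $H(Z)$. \hfill$\square$

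\section{A Lower Bound On The Information In A Comb}\label{sec:lower}

We now bound $g(r)$ from above in terms of the interference in the answers. Let $F^\theta_r$ consist of $W_\theta$ together with $r$ full columns for $\theta$, and let $A^\theta$ be one further column for $\theta$. For $\cP\subseteq[N]$, define
\[
u_\cP(r)=\frac1M\sum_{\theta=1}^M H(A^\theta_\cP\mid F_r^\theta).
\]
This quantity is non-increasing in $r$, and it does not depend on the partition \eqref{eq:partition}.

\begin{thm}\label{thm:lower}
For all integers $r_0,r\geq1$,
\[
g(r)\leq\sum_{j\in\cJ}u_{\cI\cup j}(r_0)-(n-t-1)\,u_\cI(Nr)-u_{[N]}(Nr)+\frac{N(1+r_0D)}{r}+\epsilon .
\]
\end{thm}

\begin{proof}
Fix $\theta$ and drop it from the notation. Take the column $A$, the columns in $F=F_{r_0}$, and the columns of the combs $C_1,\ldots,C_r$ to be all distinct. By the chain rule,
\[
\sum_{s=0}^{r-1}I(F;C_{s+1}\mid C_1,\ldots,C_s)\leq H(F)\leq1+r_0D .
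\]
Hence there is an $s<r$ such that $G=(C_1,\ldots,C_s)$ satisfies $I(F;C_{s+1}\mid G)\leq(1+r_0D)/r$. By symmetry, $A$ can be exchanged with column $j$ of $C_{s+1}$. It follows that for every $j\in\cJ$,
\begin{equation}\label{eq:tooth}
H(A_{\cI\cup j}\mid G)\leq H(A_{\cI\cup j}\mid F)+I(F;A_{\cI\cup j}\mid G)
\leq H(A_{\cI\cup j}\mid F_{r_0})+\frac{1+r_0D}{r}.
\end{equation}
On the other hand, $G$ is contained in $Nr$ full columns. Thus for every $\cP$,
\begin{equation}\label{eq:full}
H(A_\cP\mid G)\geq H(A_\cP\mid G,W)\geq H(A_\cP\mid F_{Nr}).
\end{equation}
The decoding requirement \eqref{eq:reduced} now gives
\begin{align*}
H(W\mid C_1,\ldots,C_r)&\leq H(W\mid G)\leq\epsilon+H(A\mid G)-H(A\mid G,W)\\
&\leq\epsilon+H(A_\cI\mid G)+\sum_{j\in\cJ}H(A_j\mid A_\cI,G)-H(A\mid G,W)\\
&=\epsilon+\sum_{j\in\cJ}H(A_{\cI\cup j}\mid G)-(n-t-1)H(A_\cI\mid G)-H(A\mid G,W).
\end{align*}
Apply \eqref{eq:tooth} to the sum and \eqref{eq:full} to the last two terms, noting that $n-t-1\geq0$. Averaging over $\theta$ completes the proof.
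\end{proof}

\section{The Outer Bound For General $(N,T)$}\label{sec:general}

In this section we prove that \eqref{eq:main} is necessary. Consider a sequence of schemes in the setting of Sec.~\ref{sec:reduction}, with $M\to\infty$, $\epsilon\to0$ and bounded costs.

\subsection{The Storage and Interference Profiles}

For $0\leq l\leq N$, let $x_l$ be the average of $H(S_\cP)/M$, and let $u_l(r)$ be the average of $u_\cP(r)$, over all sets $\cP$ of $l$ servers. These quantities are bounded along the sequence. By a diagonal argument, we may pass to a subsequence along which $\alpha$, $\beta$, every $x_l$ and every $u_l(r)$ converge. From now on these symbols denote the limits. Since $u_l(r)$ is non-negative and non-increasing in $r$, the limit $u_l=\lim_{r\to\infty}u_l(r)$ exists.

Define the increments $\delta_l=x_l-x_{l-1}$ and $c_l=u_l-u_{l-1}$. Each is a limit of average entropies of one server's variable given those of $l-1$ others. Since conditioning reduces entropy,
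\begin{equation}\label{eq:concave}
\alpha\geq\delta_1\geq\cdots\geq\delta_N\geq0,\qquad
\beta\geq c_1\geq\cdots\geq c_N\geq0 .
\end{equation}
For $1\leq l\leq n-1$, set
\[
p_l=l\,(\delta_l-\delta_{l+1}),\qquad q_l=(n-l)\,(c_{l+T-1}-c_{l+T}).
\]
These numbers are non-negative, and telescoping with \eqref{eq:concave} gives
\begin{equation}\label{eq:costs}
\sum_{l=1}^{n-1}\frac{p_l}{l}\leq\alpha,\qquad\sum_{l=1}^{n-1}\frac{q_l}{n-l}\leq\beta .
\end{equation}
One may think of $p_l$ as the fraction of the library that is stored as at the $l$th MDS point, and of $q_l$ as the fraction that is downloaded as at that point. The key lemma ties the two together.

\begin{lem}\label{lem:key}
For every $0\leq t\leq n-1$,
\begin{equation}\label{eq:key}
\sum_{l\leq t}p_l+\sum_{l>t}q_l\;\geq\;1 .
\end{equation}
\end{lem}

\begin{proof}
Add the inequalities in Theorems~\ref{thm:upper} and~\ref{thm:lower}, so that $g(r)$ cancels. Average over all partitions \eqref{eq:partition}, and pass to the limit along the subsequence with $h,r,r_0$ fixed. Using \eqref{eq:Delta} and $|\cI|=t+T-1$, we obtain
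\begin{align*}
1\leq{}&(t+1)x_t-t\,x_{t+1}+(n-t)\,u_{t+T}(r_0)-(n-t-1)\,u_{t+T-1}(Nr)-u_N(Nr)\\
&+\frac{6N(rND+1)}{h}+\frac{N(1+r_0D)}{r}.
\end{align*}
Let $h\to\infty$, then $r\to\infty$, and then $r_0\to\infty$. This leaves
\[
1\leq\left[x_t-t\,\delta_{t+1}\right]+\left[(n-t)\,c_{t+T}-(u_N-u_{t+T-1})\right].
\]
The first bracket equals
\[
\sum_{m=1}^{t}(\delta_m-\delta_{t+1})=\sum_{l=1}^t l\,(\delta_l-\delta_{l+1})=\sum_{l\leq t}p_l .
\]
Since $N=n+T-1$, the second bracket equals
\[
\sum_{m=t+T}^{N}(c_{t+T}-c_m)=\sum_{l=t+1}^{n-1}(n-l)(c_{l+T-1}-c_{l+T})=\sum_{l>t}q_l .\qedhere
\]
\end{proof}

\subsection{Proof of \eqref{eq:main}}

Write $\lambda=k(k+1)$ and $\mu=(n-k)(n-k-1)$. For integers $m$ and $l\geq1$, we have $(m-l)(m+1-l)\geq0$, and hence $m(m+1)/l\geq2m+1-l$. Apply this to the pairs $(k,l)$ and $(n-k-1,\,n-l)$ and add. The result is
\begin{equation}\label{eq:vertex}
\frac{\lambda}{l}+\frac{\mu}{n-l}\geq n,\qquad1\leq l\leq n-1,
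\end{equation}
with equality when $l\in\{k,k+1\}$.

Set $w_0=0$, $w_n=n$, and $w_l=\min\{n,\ \mu/(n-l)\}$ for $1\leq l\leq n-1$. This sequence is non-decreasing. For $1\leq l\leq n-1$, it satisfies $w_l\leq\mu/(n-l)$ by definition and $n-w_l\leq\lambda/l$ by \eqref{eq:vertex}. Multiply \eqref{eq:key} by $w_{t+1}-w_t$ and sum over $0\leq t\leq n-1$ to get
\[
n\leq\sum_{l=1}^{n-1}\left[(n-w_l)\,p_l+w_l\,q_l\right]
\leq\lambda\sum_{l=1}^{n-1}\frac{p_l}{l}+\mu\sum_{l=1}^{n-1}\frac{q_l}{n-l}
\leq\lambda\alpha+\mu\beta .
\]
The last step is \eqref{eq:costs}. In view of Sec.~\ref{sec:reduction}, this proves the outer bound in Thm.~\ref{thm:main}. \hfill$\square$

\section{On The Achievability Of The Outer Bound}\label{sec:ach}

We return to the original parameters $(N,T,X,E)$. The schemes in this section are known, and we describe them for completeness.

\subsection{Characterization of the Tradeoff for $T\geq2$}

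The following is a form of the construction in~\cite{FGHK,JJ}. Fix $1\leq k\leq n-1$. In a sufficiently large finite field, choose distinct elements $z_1,\ldots,z_N$ and $f_{s,v}$, where $s\in[n-k]$ and $v\in[k]$. Each file is an array of $k(n-k)$ symbols $W_m[s,v]$.

\emph{Storage.} Independently for each $(m,s)$, choose a polynomial $\varphi_{m,s}$ uniformly among those of degree less than $k+X$ that satisfy $\varphi_{m,s}(f_{s,v})=W_m[s,v]$ for all $v$. Server $i$ stores all the values $\varphi_{m,s}(z_i)$. The contents of any $X$ servers are uniform and independent of the files, and $\alpha=1/k$.

\emph{Retrieval.} The user draws independent uniform polynomials $\rho_{m,s,v}$ of degree less than $T$, and sends server $i$ the symbols
\[
Q_i[m,s,v]=\rho_{m,s,v}(z_i)+\frac{\mathbf{1}\{m=\theta\}}{z_i-f_{s,v}} .
\]
Any $T$ queries are jointly uniform. For each $v\in[k]$, the server returns $\sum_{m,s}Q_i[m,s,v]\,\varphi_{m,s}(z_i)$, so $\beta=1/(n-k)$. This symbol is the value at $z_i$ of a rational function
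\[
\sum_{s=1}^{n-k}\frac{W_\theta[s,v]}{z-f_{s,v}}+\pi_v(z),
\]
where $\pi_v$ is a polynomial of degree less than $k+X+T-1$. Multiplying by $\prod_s(z-f_{s,v})$ gives a polynomial of degree less than $n+X+T-1=N-E$. Any $N-E$ answers determine this polynomial, and hence the symbols $W_\theta[s,v]$.

Thus every MDS point \eqref{eq:corners} is achieved with zero error, for every $M$. The inequalities $k=0$ and $k=n-1$ in \eqref{eq:main} state that $\beta\geq\frac1{n-1}$ and $\alpha\geq\frac1{n-1}$. By the equality case of \eqref{eq:vertex}, each of the others defines the line through two consecutive MDS points. A pair satisfying \eqref{eq:main} is therefore coordinatewise at least as large as an MDS point or a convex combination of two consecutive ones. It is achieved by space-sharing, and the proof of Thm.~\ref{thm:main} is complete.

\begin{note}
Suppose that $E_1$ servers may be silent and $E_2$ may answer falsely, and that decoding must be error-free. Then the honest answers of any $N-E_1-2E_2$ servers must determine the file~\cite{HFLH}. Conversely, when $E=E_1+2E_2$, the answers above are codewords of a generalized Reed-Solomon code that corrects these erasures and errors. Hence Thm.~\ref{thm:main} also gives the tradeoff in this model, with $E=E_1+2E_2$.
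\end{note}

\subsection{On the Hypothesis $T\geq2$}\label{sec:sharp}

Let $X=E=0$ and $1\leq k\leq n-2$. Leave one server idle and run the scheme with parameter $k$ on the others, as is done for $T=1$ in~\cite{GZT}. The average costs are
\[
\alpha=\frac{N-1}{Nk},\qquad\beta=\frac{N-1}{N(n-k-1)},
\]
and the left side of \eqref{eq:main} equals
\[
\frac{(N-1)(n+1)}{N}=n+\frac{T-2}{N}.
\]
For $T=1$, this point violates \eqref{eq:main}, so the theorem does not extend to servers that do not collude. For $T=2$, it lies exactly on an edge of the optimal tradeoff.

\appendix[Proof of Lemma~\ref{lem:scales}]

Put $\Lambda=9^h$. All blocks below occupy distinct columns.

\emph{Step 1: the region $Z$.} For $i\in\cK$ and $l\geq0$, let $\psi_i(l)$ be the entropy of one block given $S_{\cK\setminus i}$ and $l$ other blocks. This is a difference of two entropies to which Lem.~\ref{lem:privacy} applies. It therefore does not depend on the files requested by these $l+1$ blocks. It lies in $[0,b]$ and is non-increasing in $l$.

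As $p$ runs over the $h\Lambda$ values $0,2\Lambda,\ldots,2\Lambda(h\Lambda-1)$, the quantities $\sum_{i\in\cK}[\psi_i(p)-\psi_i(p+2\Lambda)]$ add up to at most $Nb$. Choose one of these values for which
\begin{equation}\label{eq:pchoice}
\sum_{i\in\cK}\left[\psi_i(p)-\psi_i(p+2\Lambda)\right]\leq\frac{Nb}{h\Lambda}.
\end{equation}
Let $Z$ consist of $p$ blocks for file $1$. Then $H(Z)\leq pb\leq2h\,81^h\,b$.

\emph{Step 2: the regions for file $\theta$.} Let $B^{(1)},B^{(2)},\ldots$ be blocks for $\theta$, and define
\[
\phi(l)=H\big(B^{(l+1)}\mid B^{(1)},\ldots,B^{(l)},Z\big).
\]
By symmetry, $\phi$ is non-increasing, and it takes values in $[0,b]$. As $\nu$ runs over the $h$ values $3^h,3^{h+1},\ldots,3^{2h-1}$, the differences $\phi(\nu)-\phi(3\nu)$ add up to at most $b$. Choose one of these values with $\phi(\nu)-\phi(3\nu)\leq b/h$, and note that $h\leq\nu\leq\Lambda$. Set
\[
G_\theta=\big(B^{(1)},\ldots,B^{(\nu)}\big),\qquad
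G'_\theta=\big(B^{(\nu+1)},\ldots,B^{(2\nu)}\big),\qquad
B_\theta=B^{(2\nu+1)} .
\]

\emph{Step 3: proof of \eqref{eq:scale1}.} By the chain rule and the monotonicity of $\psi_i$,
\[
I(G_\theta;G'_\theta\mid Z,S_{\cK\setminus i})
=\sum_{l=0}^{\nu-1}\left[\psi_i(p+l)-\psi_i(p+\nu+l)\right]
\leq\Lambda\left[\psi_i(p)-\psi_i(p+2\Lambda)\right].
\]
Summing over $i\in\cK$ and using \eqref{eq:pchoice} gives \eqref{eq:scale1}.

\emph{Step 4: proof of \eqref{eq:scale2}.} The equality follows from symmetry, on exchanging $G_\theta$ and $G'_\theta$. For the inequality, we use $H(W_\theta)\leq1$ and symmetry to write
\begin{align*}
\nu\,\phi(3\nu)&\leq\sum_{l=2\nu}^{3\nu-1}\phi(l)
=H\big(B^{(2\nu+1)},\ldots,B^{(3\nu)}\mid G_\theta,G'_\theta,Z\big)\\
&\leq1+\nu\,H(B_\theta\mid G_\theta,G'_\theta,W_\theta,Z).
\end{align*}
Since $H(B_\theta\mid G_\theta,Z)=\phi(\nu)$, we conclude that
\[
I(B_\theta;G'_\theta,W_\theta\mid G_\theta,Z)\leq\phi(\nu)-\phi(3\nu)+\frac1\nu\leq\frac{b+1}{h}.
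\]
This proves the lemma. \hfill$\square$

\end{document}
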